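\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{conj}[subsection]{Conjecture}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Cuspidal curves in any characteristic]{Nearly free divisors and cuspidal curves in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H50; Secondary 14B05, 14G17, 14J60}
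\keywords{free divisor, nearly free divisor, rational cuspidal curve, logarithmic forms, Frobenius morphism}

\begin{abstract}
We prove that a rational cuspidal plane curve over an arbitrary algebraically closed field is free or nearly free. Over $\C$ this was conjectured by Dimca and Sticlaru, who proved it in even degree, and was recently settled by Zhang. More generally, the freeness defect of a cuspidal curve of genus $g$ is at most $2g+1$ in any characteristic. Over $\C$ the same method extends Zhang's bound for the freeness defect from irreducible curves to all reduced curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p\geq 0$ and let $C:f=0$ be a reduced curve of degree $d\geq 2$ in $\PP^2$, with complement $U$. Let $J_f\subset \Bbbk[x,y,z]$ be the Jacobian ideal, $I_f$ its saturation, and $N(f)=I_f/J_f$ the Jacobian module. The vector fields tangent to $C$ form a rank two vector bundle $T\langle C\rangle$, and the {\it freeness defect} of $C$ is
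$$\nu(C)=\max_j\, h^1(\PP^2,T\langle C\rangle(j)).$$
The curve is {\it free} if $\nu(C)=0$ and {\it nearly free} if $\nu(C)=1$. When $p\nmid d$, the Euler relation gives $H^1(T\langle C\rangle(j))=N(f)_{j+d}$, as in \cite{Se}, so these are the notions used in \cite{DS1}. The definition by $T\langle C\rangle$ allows us to treat the case $p\mid d$ as well.

We call $C$ {\it cuspidal} if it has one branch at each point. Such a curve is irreducible. The following was proposed in \cite{DS1} for $\Bbbk=\C$.

\begin{conj}\label{conj}
Every rational cuspidal plane curve satisfies $\nu(C)\leq 1$.
\end{conj}

Dimca and Sticlaru proved this for $d$ even, and for $d$ odd under a condition on the monodromy of the cusps, see \cite[Theorem 4.1]{DS1}. They added many odd degrees in \cite{DS2}. The complex case was completed by X. Zhang \cite{Zh}, who showed that $\nu(C)\leq e(U)$ for every irreducible complex curve, $e(U)$ being the Euler number. All these proofs rest on Walther's comparison \cite{Wa} of $N(f)$ with the Hodge theory of the Milnor fiber.

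In this note we prove Conjecture \ref{conj} over every algebraically closed field, with no condition on $p$, on $d$, or on the cusps. Our main result, Theorem \ref{thmA}, is the inequality
$$\nu(C)\leq 2g+1$$
for a cuspidal curve of geometric genus $g$ in any characteristic. This cannot be obtained by reduction from characteristic zero, see Example \ref{exmany}. For $\Bbbk=\C$ we also remove the irreducibility assumption from Zhang's theorem: every reduced curve satisfies
$$\nu(C)\leq\max\{e(U),0\},$$
see Theorem \ref{thmB}. Both bounds are attained for every $g$, see Example \ref{exsharp}.

The proof runs as follows. If $\nu(C)>e(U)$, then the log canonical divisor of a resolution is a sum $Q+Q'$ with $Q\cdot Q'<0$, see Proposition \ref{propQ}. This is incompatible with a vanishing of Kawamata--Viehweg type. For $p>0$ such vanishings can fail, even on rational surfaces \cite{CT}. But a failure produces a twisted logarithmic $1$-form, and we show that this form also forces $\nu(C)\leq e(U)$. The results of \cite{Wa} and \cite{Zh} are not used.

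\section{The freeness defect and logarithmic forms}

Let $\pi:X=X_r\to\dots\to X_0=\PP^2$ be the minimal sequence of point blow-ups such that $D=\pi^{-1}(C)_{red}$ has simple normal crossings. We denote by $\tilde C$ the strict transform of $C$, by $H$ the pull-back of a line, and by $E_i$ (resp. $R_i$) the total (resp. strict) transform of the $i$-th exceptional curve. The word {\it exceptional} refers to $\pi$. Divisors are integral unless we call them $\Q$-divisors. Numerical equivalence $\equiv$ of divisors on $X$ is the same as linear equivalence. We set $\deg A=A\cdot H$, so that
$$A^2=(\deg A)^2-\sum_i(A\cdot E_i)^2.$$
Put
$$K=K_X,\qquad F=\Omega^1_X(\log D),\qquad L=K+D=c_1(F).$$
If the $i$-th center has multiplicity $m_i$ on the strict transform of $C$ and lies on $\kappa_i\leq 2$ exceptional curves, then $L\cdot E_i=m_i+\kappa_i-2$.

Let $s$ be the number of components of $C$, let $g$ be the sum of their geometric genera, and let $r_x$ be the number of branches at $x\in C$. In any characteristic one has
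$$c_2(F)=e(U):=3-2s+2g+\sum_x(r_x-1).$$
Since $D$ is connected, $\chi(L)=p_a(D)\geq g$. The residue sequence gives $\chi(F)=s-1-g$. A section of $F$ is determined by its $s$ residues along $\tilde C$, and for $p=0$ these satisfy a nontrivial linear relation. Hence
\begin{equation}\label{h1F}
h^0(F)-\chi(F)\leq g+1,\quad\text{ and }\quad h^0(F)-\chi(F)\leq g\ \text{ if } p=0.
\end{equation}

Let $F_i$ be the double dual of the direct image of $F$ on $X_i$. It is a rank two bundle, and $F_0=T\langle C\rangle^\vee=T\langle C\rangle(d-3)$. We write $\disc=4c_2-c_1^2$ and
$$\lambda_i=\disc(F_i)-\disc(F_{i-1}).$$
Let $b=d-3$, and let $a$ be the largest integer such that $\OO(a)$ embeds in $F_0$. Since $T\langle C\rangle\subset T_{\PP^2}$, we have $a\leq b+1$. The following lemma is a characteristic free version of one half of \cite[Theorem 1.2]{D}.

\begin{lem}\label{lemP2}
Set $a'=\max\{a,\lfloor b/2\rfloor\}$. Then
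$$4\nu(C)\leq \disc(F_0)+(2a'-b)^2.$$
\end{lem}

\proof
The claim is that $h^1(F_0(j))\leq c:=c_2(F_0)-a'(b-a')$ for all $j$. There is an exact sequence
$$0\to\OO(a)\to F_0\to I_Z(b-a)\to 0$$
with $Z$ finite. If $2a>b$, then $Z$ has length $c$ and the claim follows.

Let $2a\leq b$. For $j\geq -a-2$ the number $h^1(F_0(j))=h^1(I_Z(b-a+j))$ is non-increasing in $j$. By Serre duality, $h^1(F_0(j))$ is invariant under $j\mapsto -b-3-j$. Hence its maximum is attained at some $j$ with $-b-3-j\leq j\leq -a-1$. For such $j$ we have $h^0=h^2=0$, and so
$$h^1(F_0(j))=c-\chi(\OO(j+a'))-\chi(\OO(j+b-a'))\leq c.$$
\endproof

The numbers $\lambda_i$ are local discriminants of the kind studied by Wahl \cite{Wahl}. We need the following estimate.

\begin{lem}\label{lemloc}
One has $\lambda_i\geq 0$, and $\lambda_i\geq 1$ if $L\cdot E_i$ is odd. If $\OO(M)\subset F$ is a saturated invertible subsheaf and $t=(2M-L)\cdot E_i\geq 0$, then $\lambda_i\geq t^2$.
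\end{lem}

\proof
Take any saturated $\OO(M)\subset F$, with $t$ of any sign. It induces sequences
$$0\to\OO(M_i)\to F_i\to I_{Z_i}(P_i)\to 0$$
on the $X_i$, where $M_i$ and $P_i$ are the images of $M$ and $L-M$. Let $z_i$ be the length of $Z_i$. Then $\disc(F_i)=4z_i-(M_i-P_i)^2$, so
$$\lambda_i=t^2+4(z_i-z_{i-1}).$$
Twist the $i$-th sequence by a multiple of $E_i$ so that $P_i$ has degree $u\geq 0$ on $E_i$. Then $M_i$ has degree $-v=u+t$. Push the sequence down to $X_{i-1}$. The direct image of the middle term lies in $F_{i-1}$. That of the last term has colength at most $z_i+\binom{u+1}{2}$ in $\OO(P_{i-1})$. The first higher direct image of the first term has length $\binom v2$ if $v\geq 0$, and vanishes if $v\leq 0$.

For $t\geq 0$ we take $u=0$ and get $z_{i-1}\leq z_i$. For $t<0$ we take $u=\lfloor |t|/2\rfloor$ and get
$$z_{i-1}\leq z_i+\binom{u+1}2+\binom v2=z_i+\lfloor t^2/4\rfloor.$$
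Since $t$ has the parity of $L\cdot E_i$, all claims follow.
\endproof

\begin{definition}
A divisor $B$ on $X$ is {\it heavy} if it is numerically equivalent to an effective $\Q$-divisor in which every component of $\tilde C$ has coefficient at least $1/2$, and the coefficients $\beta_i$ of the $R_i$ lie either all in $[0,1)$ or all in $(0,1]$.
\end{definition}

For such a divisor, $B\cdot E_i\geq m_i/2+\sum\beta_j-\beta_i$, the sum being over the $\kappa_i$ exceptional curves through the $i$-th center. Thus $2B\cdot E_i\geq m_i-2$, with strict inequality if $\kappa_i>0$. It follows that
\begin{equation}\label{heavy}
2\deg B\geq d\quad\text{ and }\quad(2B-L)\cdot E_i\geq -1\ \text{ for all } i.
\end{equation}

\begin{prop}\label{propQ}
There are divisor classes $Q$ and $Q'$ with $Q+Q'=L$ such that the following hold, where $G=Q'-Q$.

\noindent (i) One has $\deg G\geq -1$, $(G\cdot E_i)^2\leq\lambda_i$ for all $i$, and
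\begin{equation}\label{main}
4(\nu(C)-e(U))\leq(\deg G)^2-\sum_i\lambda_i-L^2\leq G^2-L^2=-4\,Q\cdot Q'.
\end{equation}

\noindent (ii) If $H^0(F(-B))\neq 0$ for some heavy $B$, then $Q'$ is pseudoeffective.

\noindent (iii) Suppose that $\nu(C)>e(U)$ and that $Q$ is not effective. Then $Q'$ is effective, $\OO(Q')$ embeds in $F$, and $\nu(C)\leq h^0(F)-\chi(F)$.
\end{prop}

\proof
If $2a\leq b$, take $\deg Q'=\lfloor b/2\rfloor$ and $Q'\cdot E_i=\lfloor L\cdot E_i/2\rfloor$. Then exchange $Q$ and $Q'$ if necessary, so that $\chi(Q)\geq\chi(Q')$.

If $2a>b$, let $\OO(M)\subset F$ be the saturated subsheaf determined by $\OO(a)\subset F_0$. Start with $Q'=M$. For $i=1,\dots,r$ in this order, subtract $R_i$ from $Q'$ as long as $(2Q'-L)\cdot E_i\leq -2$. Each subtraction raises $Q'\cdot E_i$ by one, preserves $Q'\cdot E_j$ for $j<i$, and does not raise it for $j>i$. At the end, for each $i$, either $G\cdot E_i\in\{-1,0\}$ or $0<G\cdot E_i\leq(2M-L)\cdot E_i$.

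In both cases Lemma \ref{lemloc} gives $(G\cdot E_i)^2\leq\lambda_i$. As $\disc(F_0)=4e(U)-L^2-\sum\lambda_i$, Lemma \ref{lemP2} gives (i).

Let $B$ be as in (ii). Since $2\deg B>b$, we have $2a>b$ and $\OO(B)\to F$ factors through $\OO(M)$. So $M-B$ is effective. We check that $Q'-B$ stays effective during the subtractions. When $R_i$ is to be subtracted, \eqref{heavy} gives $(Q'-B)\cdot E_i<0$. Pushing down to $X_i$, we see that every member of $|Q'-B|$ contains $R_i$. This proves (ii).

For (iii), Riemann--Roch gives
$$\chi(Q)+\chi(Q')=\chi(L)+1-Q\cdot Q'=\chi(F)+e(U)-Q\cdot Q'.$$
By \eqref{main} this number is at least $2$ and at least $\chi(F)+\nu(C)$. Both $Q$ and $Q'$ have degree $\geq -1$, so they have no $H^2$. If $Q$ is not effective, then $\chi(Q)\leq 0$. Hence $\chi(Q')\geq 2$, which forces $2a>b$. So $\OO(Q')\subset\OO(M)\subset F$ and $h^0(F)\geq\chi(Q')\geq\chi(F)+\nu(C)$.
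\endproof

We keep the notation $Q,Q',G$ in the rest of the paper.

\begin{lem}\label{lemKV}
Suppose that $Q$ is effective and that $D\equiv B_1+B_2$, where $\deg B_j\geq\lfloor d/2\rfloor$ and $H^1(K+B_j)=0$ for $j=1,2$. Then $Q\cdot Q'\geq 0$.
\end{lem}

\proof
From $\deg G\geq-1$ we get $\deg Q<\lfloor d/2\rfloor$. Hence $K+B_j-Q$ and $K+B_j$ have no $H^2$, and
$$\chi(K+B_j-Q)\leq h^0(K+B_j-Q)\leq h^0(K+B_j)=\chi(K+B_j).$$
By Riemann--Roch this says that $Q\cdot(K+2B_j-Q)\geq 0$. The sum of these two inequalities is $2Q\cdot Q'\geq 0$.
\endproof

\section{Properties of the log canonical divisor}

In this section we assume that $L$ is pseudoeffective, with Zariski decomposition $L=L^++L^-$. The description of $L^-$ given below is the peeling construction of Fujita and Miyanishi--Tsunoda, see \cite{Fu}, \cite{Mi}. We include the argument, since we need an integral refinement of it in any characteristic.

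The {\it valency} of a component of a boundary divisor is the number of points in which it meets the other components. A {\it twig} is a chain $T=T_1+\dots+T_k$ of rational components in which the {\it tip} $T_1$ has valency one and the other $T_j$ have valency two. Since $L\cdot T_1=-1$ and $L\cdot T_j=0$ for $j>1$, every twig lies in $\Supp L^-$. We write $A_T$ for the orthogonal projection of a divisor $A$ to the span of the $T_j$.

\begin{lem}\label{lemtwig}
Let $T$ be a twig with all $T_j^2\leq -2$. Then $L_T$ has coefficients in $(0,1)$, the last one being at most $1/2$, and $L_T^2>-1$. For any divisor $A$ one has $|A\cdot L_T|\leq -A_T^2$.
\end{lem}

\proof
Let $\delta_j$ be the determinant of minus the intersection matrix of $T_{j+1}+\dots+T_k$. Then $\delta_0>\delta_1>\dots>\delta_k=1$ and $L_T=\sum_j(\delta_j/\delta_0)T_j$. So $L_T^2=-\delta_1/\delta_0$, and the first claims follow.

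Set $y=\sum_{j\geq 1}\delta_jA\cdot T_j$ and $y'=y-\delta_1A\cdot T_1$. We prove $-A_T^2\geq|y|/\delta_0$ for all such chains, by induction on $k$. As $L_T$ is orthogonal to $T_2,\dots,T_k$, the induction hypothesis gives
$$-A_T^2\geq\frac{y^2}{\delta_0\delta_1}+\frac{|y'|}{\delta_1}.$$
This suffices if $|y|\geq\delta_1$ or $y'=y$. Otherwise $|y'|\geq\delta_1-|y|>0$, and the right hand side exceeds $|y|/\delta_0$ by at least $(\delta_0-|y|)(\delta_1-|y|)/(\delta_0\delta_1)$.
\endproof

Starting from $(X,D)$, we contract as long as possible a $(-1)$-curve $R$ which lies in the negative part of the log canonical divisor and satisfies one of the following conditions:
\begin{enumerate}
\item $R$ belongs to a twig of the boundary;
\item $R$ is not in the boundary and has intersection number one with it.
\end{enumerate}
The new boundary is the image of the old one. It is connected, has simple normal crossings, is not negative definite, and meets every curve. The log canonical divisor has degree $-1$ on $R$ when $R$ is a tip, and we then call the step {\it sprouting}. Otherwise the degree is $0$. In both cases the new negative part is the image of the old one. Let $(Y,D_Y)$ be the final pair, $L_Y=K_Y+D_Y$, and let $n$ be the number of sprouting steps.

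\begin{lem}\label{lempeel}
One has $L_Y^-=\sum_T(L_Y)_T$, the sum being over the maximal twigs of $D_Y$.
\end{lem}

\proof
The maximal twigs are disjoint, because $D_Y$ is not negative definite, and Lemma \ref{lemtwig} applies to them. Let $N$ denote the sum in the statement. The $\Q$-divisor $L_Y^--N$ is orthogonal to the twigs and effective outside them, hence it is effective. If it is nonzero, it has a component $R$, not in a twig, with $(L_Y-N)\cdot R<0$.

Suppose that $R\not\subset D_Y$. Lemma \ref{lemtwig} and negative definiteness give
$$L_Y\cdot R<N\cdot R\leq-\sum_TR_T^2<-R^2.$$
By adjunction, $R$ is smooth rational and $D_Y\cdot R=1$. Also $K_Y\cdot R<0$, since $N\leq D_Y$. So $R$ could be contracted, a contradiction.

Suppose that $R\subset D_Y$ meets $v$ maximal twigs, and meets the remaining components in $u$ points. Then $2g(R)-2+u+v/2<0$. If $u=0$, then $D_Y\subset\Supp L_Y^-$, which is impossible. So $g(R)=0$, $u=1$ and $v\leq 1$. Then $R$ belongs to a twig, again a contradiction.
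\endproof

Thus the span of the components of $L^-$ is an orthogonal sum of {\it blocks}: one line for the total transform of each contracted curve, and the pull-back of the span of each maximal twig of $D_Y$. The projection of $L$ to a block has square $-1$ for a sprouting step, $0$ for any other step, and greater than $-1$ for a twig. If $W$ is a sum of blocks, we write $A^W$ for the projection of $A$ to $W^\perp$.

\begin{prop}\label{propW}
Let $W$ be a sum of blocks. Then
\begin{equation}\label{proj}
G^2-L^2\leq(G^W)^2-(L^W)^2.
\end{equation}
If $Q\cdot Q'<0$ and $Q$ is pseudoeffective, then neither $Q'$ nor $G^W$ is pseudoeffective.
\end{prop}

\proof
The projections of $Q$ and $Q'$ to any block have nonnegative product. For a twig this is Lemma \ref{lemtwig}. For a line it holds because two integers with sum $0$ or $-1$ have nonpositive product. Hence $Q\cdot Q'\geq Q^W\cdot Q'^W$, which is \eqref{proj}.

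Let $q,q'$ be the projections of $Q,Q'$ orthogonally to all of $\Supp L^-$. Then $q+q'=L^+$ and $q\cdot q'<0$. This projection preserves pseudoeffectivity, by negative definiteness. If $Q'$ or $G^W$ is pseudoeffective, then so is $q'=\frac12(L^++(q'-q))$. Then $q^2=L^+\cdot q-q\cdot q'>0$, and likewise $q'^2>0$. Two pseudoeffective classes with positive square have positive product by the Hodge index theorem, a contradiction.
\endproof

If $Q$ and $Q'$ are pseudoeffective, then so is $L$. Hence the following holds with no assumption on $L$.

\begin{cor}\label{corW}
If $\nu(C)>e(U)$, then $Q$ and $Q'$ are not both pseudoeffective.
\end{cor}

\section{Reduced complex curves}

\begin{thm}\label{thmB}
Any reduced complex plane curve $C$ satisfies
$$\nu(C)\leq\max\{e(U),0\}.$$
\end{thm}

\proof
Suppose that $\nu(C)>\max\{e(U),0\}$, so that $Q\cdot Q'<0$. We show first that $Q$ is effective. If it is not, Proposition \ref{propQ} (iii) and \eqref{h1F} show that $Q'$ is effective, $\OO(Q')\subset F$, and $g\geq\nu(C)>0$. Then $L$ is effective, as $\chi(L)\geq g$. By a theorem of Campana and P\u aun \cite{CP}, when $K+D$ is pseudoeffective, every torsion free quotient of $\Omega^1_X(\log D)$ has pseudoeffective determinant. Applied to the quotient by the saturation of $\OO(Q')$, it shows that $Q$ is pseudoeffective. This contradicts Corollary \ref{corW}.

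So $Q$ is effective and $Q'$ is not pseudoeffective. For $0<j<d$ set
$$B^{(j)}=jH-\Big\lfloor\frac jd\,\pi^*C\Big\rfloor,$$
and let $k=\lfloor d/2\rfloor$. The divisor $B^{(d-k)}$ is heavy, so $H^0(F(-B^{(d-k)}))=0$ by Proposition \ref{propQ} (ii).

Let $\tilde X$ be a resolution of the cyclic cover of degree $d$ branched along $\pi^*C$. For the covering group, the $j$-th eigenspace of $H^1(\OO_{\tilde X})$ is $H^1(X,-B^{(j)})$, and the $j$-th eigenspace of $H^0(\Omega^1_{\tilde X})$ embeds in $H^0(F(-B^{(j)}))$, see \cite[\S 3]{EV}. Hodge symmetry therefore gives $H^1(-B^{(k)})=0$, that is, $H^1(K+B^{(k)})=0$.

The class $D-B^{(k)}$ is a combination of the components of $D$ with all coefficients in $(0,1]$, and $D$ is the support of an ample divisor. Hence $H^1(K+D-B^{(k)})=0$ by the Kawamata--Viehweg theorem. Now Lemma \ref{lemKV} gives $Q\cdot Q'\geq 0$, a contradiction.
\endproof

\begin{cor}
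A reduced complex plane curve is free if $e(U)\leq 0$, and it is free or nearly free if $e(U)=1$.
\end{cor}

For instance, a union of $s\geq 2$ rational cuspidal curves which pass through one point and meet nowhere else has $e(U)=2-s$, and hence is free.

\section{Cuspidal curves and the Frobenius morphism}

We come to our main result.

\begin{thm}\label{thmA}
Let $C$ be a cuspidal plane curve of geometric genus $g$ over an algebraically closed field of any characteristic. Then $\nu(C)\leq 2g+1$. In particular, every rational cuspidal plane curve is free or nearly free.
\end{thm}

Here $e(U)=2g+1$, so the case $p=0$ follows from Theorem \ref{thmB} by the Lefschetz principle. In this section we assume that $p>0$ and that $\nu(C)>2g+1$, and we derive a contradiction. By Proposition \ref{propQ} and \eqref{h1F}, the class $Q$ is effective and $Q\cdot Q'<0$. By Corollary \ref{corW} and Proposition \ref{propQ} (ii),
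\begin{equation}\label{noform}
H^0(F(-B))=0\ \text{ for every heavy divisor } B.
\end{equation}

We recall the shape of the resolution of a cusp, which is the same in all characteristics, see \cite{Ca}. Each center after the first lies on the curve created just before. The dual graph of $D$ is a tree, and the exceptional curves have valency at most three. Those of valency three are called {\it nodes}, and each of them arises by blowing up a point lying on two exceptional curves.

Over a given cusp, the last curve is a node. It is the only $(-1)$-curve and the only curve meeting $\tilde C$. The path joining it to the first curve is the {\it trunk}, and the other curves form twigs, one attached to each node. The two branches at a node which do not contain $\tilde C$ consist of the curves created before it. Along a maximal twig, from the tip to the adjacent node, the curves appear in the order of their creation.

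We use one of the following two choices of a reduced divisor $\Sigma$ and a $\Q$-divisor $\Theta\equiv\lceil d/2\rceil H$.

\medskip

\noindent (A) $\Sigma=D$ and $\Theta=\frac{\lceil d/2\rceil}{d}\pi^*C$.

\noindent (B) The degree $d$ is odd, $\Gamma\not\subset D$ is a $(-1)$-curve of degree $\gamma$ with $\Gamma\cdot D=1$, and
$$\Sigma=D+\Gamma,\qquad\Theta=\frac12\pi^*C+\frac1{2\gamma}\pi^*\pi(\Gamma).$$

In case (B), the component of $D$ met by $\Gamma$ is exceptional, since otherwise $\Gamma^2>0$. For $m\in\Z$, let $\langle m\Theta\rangle$ be obtained from $m\Theta$ by reducing the coefficient of each component of $\Sigma$ modulo $\Z$ into $(0,1]$. It is numerically equivalent to an integral divisor, and we use the same symbol for its class.

\begin{lem}\label{lemsplit}
In either case, $H^1(K+\langle\Theta\rangle)\neq 0$ or $H^1(K+\langle-\Theta\rangle)\neq 0$.
\end{lem}

\proof
Suppose that both groups vanish. Let $\Delta_1$ and $\Delta_2$ be the fractional parts of $\Theta$ and $-\Theta$. They have integral classes and the same support, and $\Sigma=\Delta_1+\Delta_2+I$ with $I$ reduced and exceptional. In case (B), the integrality of $\Delta_1\cdot\Gamma$ shows that the curve met by $\Gamma$ has coefficient $1/(2\gamma)$ in $\Delta_1$. So $\Delta_1\cdot\Gamma=0$ and $\Gamma$ is disjoint from $I$.

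Consider an edge of the tree $\Sigma$ joining two components of $I$. Let $\Delta'$ be the part of $\Delta_1$ which this edge separates from $\tilde C$. For each component $R$ of $D$, the number $\Delta'\cdot R$ equals $\Delta_1\cdot R$ or $0$, so it is an integer. If $\Delta'$ contained $\Gamma$, we would get $\Delta'\cdot\pi^*C=d/2\notin\Z$. So $\Delta'$ is exceptional. The exceptional lattice being unimodular, $\Delta'$ is integral, hence zero.

Let $T$ be a connected component of $I$. By the above, only the component of $T$ nearest to $\tilde C$ meets $\Supp\Delta_1$. Hence $\Delta_1\cdot T+\Delta_2\cdot T\leq 3$, and $\Delta_j\cdot T\leq 1$ for some $j$. As $T$ is a tree of rational curves, we have $H^0(T,\omega_T(\Delta_j))=0$ for this $j$. Add $T$ to the other divisor $\Delta_{3-j}$.

Doing this for all $T$ gives $\Sigma\equiv B_1+B_2$. The classes $\langle\Theta\rangle$ and $\langle-\Theta\rangle$ are obtained from $B_1$ and $B_2$ by adding the omitted components $T$. The sequences
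$$0\to\OO(K+B_j)\to\OO(K+B_j+T)\to\omega_T(\Delta_j)\to 0,$$
applied to these components in turn, show that $H^1(K+B_j)=0$ for $j=1,2$.

In case (B) we have $(K+B_2)\cdot\Gamma=-1$, so $H^1(K+B_2-\Gamma)=0$, and we replace $B_2$ by $B_2-\Gamma$. In both cases we now have $D\equiv B_1+B_2$, with degrees $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$. This contradicts Lemma \ref{lemKV}.
\endproof

The next argument is the logarithmic form of Tango's method \cite{Ta}, compare Hara \cite{Ha}.

\begin{prop}\label{propform}
In either case there are a class $B=\langle\pm p^j\Theta\rangle$ and a nonzero section $\omega\in H^0(\Omega^1_X(\log\Sigma)(-B))$.
\end{prop}

\proof
By Lemma \ref{lemsplit} and Serre duality, we can choose $\Psi=\pm\Theta$ with $H^1(-\langle\Psi\rangle)\neq 0$. Fix a divisor $\Psi_0\equiv\Psi$, an effective ample divisor $A$ with support $\Sigma$, and a small rational $\epsilon>0$. Set
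$$A_j=p^j\Psi_0-\lfloor p^j(\Psi-\epsilon A)\rfloor.$$
Then $A_0\equiv\langle\Psi\rangle$, and the class $A_j-\langle p^j\Psi\rangle$ is effective. The divisors $A_j-\lfloor p^j\epsilon\rfloor A$ lie in finitely many classes, so $H^1(-A_j)=0$ for large $j$.

The divisor $pA_j-A_{j+1}$ is supported on $\Sigma$, with coefficients in $[0,p-1]$. Taking $p$-th powers and differentials of rational functions therefore gives an exact sequence of abelian sheaves
$$0\to\OO(-A_j)\xrightarrow{\ h\mapsto h^p\ }\OO(-A_{j+1})\xrightarrow{\ d\ }\Omega^1_X(\log\Sigma)(-A_{j+1}).$$
If the last sheaf has no sections, then $H^1(-A_j)\to H^1(-A_{j+1})$ is injective. This cannot happen for all $j$.
\endproof

\noindent{\it Proof of Theorem \ref{thmA}.}

\medskip

\noindent{\bf Step 1: $d$ is odd and $L$ is pseudoeffective.} Take $B$ and $\omega$ from Proposition \ref{propform} in case (A). If $d$ is even, the coefficient of $\tilde C$ in $B$ is $1/2$ or $1$. Then $B$ is heavy, contrary to \eqref{noform}. So $d$ is odd. In particular $\deg G$ is even, and hence $\deg G\geq 0$.

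Suppose that $L$ is not pseudoeffective. In any characteristic, a smooth rational affine surface of logarithmic Kodaira dimension $-\infty$ contains an open subset isomorphic to the product of $\A^1$ with a curve, by Russell's theorem \cite{Ru}. So, after further blow-ups over $D$, we get a pair $(X',D')$ with a $\PP^1$-fibration whose general fiber $\Phi$ has $\Phi\cdot D'=1$. The restriction of $\Omega^1_{X'}(\log D')$ to $\Phi$ is an extension of $\OO(-1)$ by $\OO$. The pull-back of $B$ has positive degree on $\Phi$, since all its coefficients along $D'$ are positive. Hence $\omega=0$, a contradiction.

We can now use the contraction $X\to Y$ of Section 3. By the Hodge index theorem, a class with positive square which is nonnegative on some nonzero nef class is big, and it is positive on every nonzero nef class.

\medskip

\noindent{\bf Step 2: the shape of $X\to Y$.} The last curve $R$ over a cusp never belongs to a twig during the contractions, because it has self-intersection $\geq 0$ as soon as its valency drops. So $\tilde C$ can belong to a twig only if it is a tip, and then it is the whole twig. In that case $\tilde C^2\neq -1$. Indeed, otherwise $\tilde C+R$ would be nef and orthogonal to $L$, hence to $L^-$, although it meets the twig attached to $R$.

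Consider a contracted curve which is not in $D$. On $X$ it lies in $\Supp L^-$ and meets $D$ transversally in one point, necessarily on an exceptional curve. It follows that $\tilde C$ is never contracted.

Suppose there are two such curves $\Gamma,\Gamma'$, of degrees $\gamma,\gamma'$. They are disjoint on $X$ and meet in $\PP^2$, so they are attached over the same cusp. The divisor
$$O=\gamma'\pi^*\pi(\Gamma)-\gamma\,\pi^*\pi(\Gamma')$$
is numerically trivial and does not contain $\tilde C$. From $O\cdot\tilde C=0$ we see that it does not contain the last curve over this cusp. Every branch of $D+\Gamma+\Gamma'$ hanging from the trunk, away from $\tilde C$, lies in $\Supp L^-$ and is negative definite. So $O$ vanishes on such a branch if it vanishes at the vertex carrying the branch. Going down the trunk and intersecting $O$ with each vertex, we get $O=0$, which is absurd.

Consequently, if $X\neq Y$, the first contracted curve is a $(-1)$-curve $\Gamma\not\subset D$ with $\Gamma\cdot D=1$. All later ones are exceptional and have self-intersection $\leq -2$ on $X$. So each of them passes through the image of the earlier ones, and the contracted locus maps to a single point $x\in Y$.

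Among the maximal twigs of $D_Y$, at most one contains $x$ and at most one is $\tilde C$. We call the others {\it old}. On $X$ they consist of exceptional curves and are disjoint from the contracted locus.

Let $W$ be the span of the old twigs. Then $(L^W)^2>-n-2$, so \eqref{main} and \eqref{proj} give $(G^W)^2>2-n$. As $\deg G^W=\deg G\geq 0$, Proposition \ref{propW} forces $n\geq 3$.

In particular $\Gamma$ exists, and it meets a component $T_h$ of a maximal twig $T_1+\dots+T_k$ of $D$. Let $T_{k+1}$ be the adjacent node. Let $\rho:X\to X'$ be the composite of all steps up to the last sprouting one, and let $D'$ be the image of $D$. The morphism $\rho$ contracts a branch $Z$ of the tree $D+\Gamma$ to a smooth point of $D'$, lying on a component $R'$. From now on $B$ and $\omega$ are given by Proposition \ref{propform} in case (B). Then $B$ is heavy, and all its coefficients are at least $1/(2\gamma)$.

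\medskip

\noindent{\bf Step 3: $Z$ does not contain the node $T_{k+1}$.} Suppose that it does, and let $\mu$ be the coefficient of $\Gamma$ in $\rho^*R'$. We claim that $\mu>2\gamma$.

By the determinant of a configuration of curves we mean that of minus its intersection matrix. For a tree of determinant one, Cramer's rule says that the $(u,v)$ entry of the inverse matrix is the determinant of the complement of the path from $u$ to $v$. Let $\Lambda$ be the branch of $D$ at $T_{k+1}$ containing neither $T_k$ nor $\tilde C$, and put
$$c=\det(\Lambda)\det(T_1+\dots+T_{h-1}).$$
The rule applied to $Z$ shows that $\mu$ is a positive multiple of $c$. Applied to the exceptional tree at the moment when $T_{k+1}$ is created, it shows that $c$ is the coefficient of $T_{k+1}$ in $\pi^*\pi(\Gamma)$.

The coefficient of $T_h$ in $\pi^*\pi(\Gamma)$ is $\gamma^2+1$, as one sees by intersecting with $\Gamma$. These coefficients do not decrease in the order of creation, and they increase at a node. Hence $\mu\geq c>\gamma^2+1\geq 2\gamma$.

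The form $\omega$ gives a section of $\Omega^1_{X'}(\log D')(-\rho_*B)$ outside one point, hence on all of $X'$. Pulling back, we see that $\omega$ is a section of $\Omega^1_X(\log\Sigma)(-\rho^*\rho_*B)$. The coefficient of $\Gamma$ in $\rho^*\rho_*B-B$ is at least $\mu/(2\gamma)-1>0$. So $\omega$ vanishes along $\Gamma$, and it is a section of $F(-B)$. This contradicts \eqref{noform}.

\medskip

\noindent{\bf Step 4: the form $\omega$ makes $n-1$ of the $\lambda_i$ positive.} By Step 3 we have $Z=\Gamma+T_1+\dots+T_l$ with $l\leq k$. After the first sprouting step, the contracted locus is $\Gamma+T_1+\dots+T_{l_0}$ for some $l_0\geq h$. The next steps contract the tips $T_{l_0+1},\dots,T_l$. Thus $l-l_0=n-1$.

For $l_0<j\leq l$, let $\Gamma_j$ be the total transform on $X$ of the $(-1)$-curve $T_j$ at the step where it is contracted. Define $i(j)$ by $R_{i(j)}=T_{j+1}$, and let $J$ be the set of these $n-1$ indices. For $j<l$ we have $T_{j+1}^2=-2$ on $X$. Hence $\Gamma_{j+1}=\Gamma_j+T_{j+1}$ and $E_{i(j)}=T_{j+1}+E_{i(j+1)}$, so the effective divisor
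$$\Phi=\Gamma_j+E_{i(j)}$$
does not depend on $j$.

The class $\Gamma_j$ has degree $-1$ on $T_j$, degree $1$ on $T_{j+1}$, and degree $0$ on the other components of $\Sigma$. The $i(j)$-th center lies on $T_j$ and on at most one other exceptional curve $R_*$. Hence $\Phi$ is orthogonal to all components of $\Sigma$ except $\tilde C$ and $R_*$, and $\Phi\cdot R_*=1$ if $R_*$ exists. It follows that $\Phi$ is nef, $\Phi^2=0$ and $K\cdot\Phi=-2$. In particular $\Phi$ is orthogonal to $Z$ and to $E_i$ for $i\in J$.

In $B$, the curve $\tilde C$ has coefficient at least $1/2$ and $R_*$ has positive coefficient. So $2B\cdot\Phi>D\cdot\Phi-1$, and by integrality $(2B-L)\cdot\Phi\geq 2$. The form $\omega$ gives a map $\OO(B-\Gamma)\to F$. Let $\OO(M')$ be the saturation of its image. Since $\Phi$ is nef and $\Gamma\cdot\Phi=0$, we get
$$(2M'-L)\cdot\Phi\geq 2.$$

Consider the step which contracts $T_j$. The boundary before this step is the full preimage of the boundary after it, so logarithmic forms pull back to logarithmic forms. Hence the saturated subsheaf defined by $\omega$ before the step contains the pull-back of the one defined after it. This means that $M'\cdot\Gamma_j\leq 0$. As $L\cdot\Gamma_j=-1$, we obtain
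$$(2M'-L)\cdot E_{i(j)}=(2M'-L)\cdot(\Phi-\Gamma_j)\geq 1.$$
By Lemma \ref{lemloc}, $\lambda_i\geq 1$ for all $i\in J$.

\medskip

\noindent{\bf Step 5: conclusion.} Now let $W$ be the span of the old twigs which do not contain $R_*$. It is orthogonal to $H$, to $\Phi$ and to the $\Gamma_j$, hence to $E_i$ for $i\in J$. Moreover $(L^W)^2>-n-3$. Set
$$G'=G^W+\sum_{i\in J}(G\cdot E_i)E_i,$$
so that $G'^2=(G^W)^2+\sum_{i\in J}(G\cdot E_i)^2$. In \eqref{main} we use $\lambda_i\geq 1$ for $i\in J$ and $\lambda_i\geq(G\cdot E_i)^2$ for $i\notin J$. Together with \eqref{proj}, this gives
$$4\leq G'^2-(n-1)-(L^W)^2<G'^2+4.$$
So $G'^2>0$. As $\deg G'=\deg G\geq 0$, we conclude that $G\cdot\Phi=G'\cdot\Phi>0$.

Finally, let $W'$ be the sum of $W$ and the span of $Z$. It is a sum of blocks, it is orthogonal to $\Phi$, and $(L^{W'})^2=(L^W)^2+n>-3$. Hence $(G^{W'})^2>0$ by \eqref{main} and \eqref{proj}. Since $G^{W'}\cdot\Phi=G\cdot\Phi>0$, the class $G^{W'}$ is big. This contradicts Proposition \ref{propW}, and the theorem is proved. \qed

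\section{Examples and remarks}

\begin{ex}\label{exmany}
Let $p$ be odd and let $P$ be a general polynomial of degree $m$ prime to $p$. The closure of the affine curve $x^p=P(y)$ is purely inseparable over the $y$-line, so it is rational and cuspidal. It has a cusp over each of the $m-1$ roots of $P'$. A complex rational cuspidal curve has at most four cusps by \cite{KP}. So Theorem \ref{thmA} covers configurations of cusps which do not occur on such curves in characteristic zero.
\end{ex}

\begin{ex}\label{exsharp}
The bound $2g+1$ is attained over $\C$ for every $g$. For $g=0$ and $g=1$, take a smooth conic and a smooth cubic. For $m=g+1\geq 3$, consider
$$C:(yz^{m-1}+x^m)^2-x^{2m-1}z-z^{2m}=0.$$
Its affine part is isomorphic to the smooth curve $w^2=x^{2m-1}+1$, of genus $g$. At $(0:1:0)$ it has a cusp with semigroup $\langle 2m-2,2m,2m(m-1)+1\rangle$ and Milnor number $4(m-1)^2$.

By Luengo and Pfister \cite{LP}, the Milnor and Tjurina numbers of a branch with semigroup $\langle 2u,2v,2uv+1\rangle$, where $u,v$ are coprime, differ by $(u-1)(v-1)$. Hence $\tau(C)=3m^2-5m+2$. The formulas in \cite[Theorem 1.2]{D} imply, for every reduced curve, that $\nu(C)\geq\lceil 3(d-1)^2/4\rceil-\tau(C)$. Here the right hand side is $2m-1=2g+1$.
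\end{ex}

\begin{rk}
Theorem \ref{thmB} does not extend verbatim to $p>0$. The curve
$$C:(x^p+yz^{p-1})(x^p+yz^{p-1}+z^p)=0$$
has $e(U)=0$. The vector field $\partial_x$ gives a nonzero section of $T\langle C\rangle(-1)$ vanishing at $(1:0:0)\in U$. Since $T\langle C\rangle(-2)$ has no sections, this bundle does not split, and $C$ is not free. We do not know whether $\nu(C)\leq\max\{e(U),1\}$ holds in positive characteristic for all reduced curves. Our proof for $p>0$ uses that every singularity has one branch.
\end{rk}

\begin{thebibliography}{99}

\bibitem{CP} F. Campana, M. P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem{Ca} A. Campillo, {\it Algebroid Curves in Positive Characteristic}, Lecture Notes in Math. 813, Springer, 1980.

\bibitem{CT} P. Cascini, H. Tanaka, Smooth rational surfaces violating Kawamata--Viehweg vanishing, Eur. J. Math. 4 (2018), 162--176.

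\bibitem{D} A. Dimca, On rational cuspidal plane curves, and the local cohomology of Jacobian rings, Comment. Math. Helv. 94 (2019), 689--700.

\bibitem{DS1} A. Dimca, G. Sticlaru, Nearly free divisors and rational cuspidal curves, arXiv:1505.00666.

\bibitem{DS2} A. Dimca, G. Sticlaru, On the freeness of rational cuspidal plane curves, arXiv:1802.06688.

\bibitem{EV} H. Esnault, E. Viehweg, {\it Lectures on Vanishing Theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{Fu} T. Fujita, On the topology of non-complete algebraic surfaces, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 503--566.

\bibitem{Ha} N. Hara, A characterization of rational singularities in terms of injectivity of Frobenius maps, Amer. J. Math. 120 (1998), 981--996.

\bibitem{KP} M. Koras, K. Palka, Complex planar curves homeomorphic to a line have at most four singular points, J. Math. Pures Appl. 158 (2022), 144--182.

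\bibitem{LP} I. Luengo, G. Pfister, Normal forms and moduli spaces of curve singularities with semigroup $\langle 2p,2q,2pq+d\rangle$, Compositio Math. 76 (1990), 247--264.

\bibitem{Mi} M. Miyanishi, {\it Open Algebraic Surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem{Ru} P. Russell, On affine-ruled rational surfaces, Math. Ann. 255 (1981), 287--302.

\bibitem{Se} E. Sernesi, The local cohomology of the Jacobian ring, Doc. Math. 19 (2014), 541--565.

\bibitem{Ta} H. Tango, On the behavior of extensions of vector bundles under the Frobenius map, Nagoya Math. J. 48 (1972), 73--89.

\bibitem{Wahl} J. Wahl, Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities, Math. Ann. 295 (1993), 81--110.

\bibitem{Wa} U. Walther, The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$, Invent. Math. 207 (2017), 1239--1287.

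\bibitem{Zh} X. Zhang, On free and nearly free conjecture of rational unibranched projective plane curves, arXiv:2609.24810.

\end{thebibliography}

\end{document}
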